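# Optimal Tracking of Drifting Concepts: Exact Limits for All Learning Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest error with which any algorithm can track a drifting perceptron from Gaussian examples, in the limit of large dimension $N$. It depends on the teacher only through the two-time overlap of its weights. A single polynomial-time learner, told nothing about the drift, attains it at every time. For random drift the optimum lies strictly below the error of the optimal Hebbian online rule. For the worst trajectory of bounded speed, fixed in advance, we find the exact minimax error, in closed form on an explicit range of speeds. If consecutive teachers disagree with probability at most $\Delta$, this error behaves as $0.612\sqrt{N\Delta}$ for small $N\Delta$. Against a teacher that watches the student we prove a lower bound only.

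## I. Introduction

Computational learning theory gives guarantees for every target, usually up to constant factors. Statistical mechanics gives exact constants, usually for a particular random target. For drifting concepts the two approaches have left a gap.

In the model of Helmbold and Long [2], the targets are fixed in advance and consecutive ones disagree with probability at most $\Delta$. For halfspaces in dimension $N$, the optimal distribution-free error has order $\sqrt{N\Delta}$ [2,3]. For uniform inputs, the polynomial-time bound of Crammer et al. [4] was improved by Hanneke, Kanade and Yang [5] to an expected error $O(\sqrt{N\Delta\log(1/N\Delta)})$. Ma et al. [6] recently treated margins and label noise. None of these works identifies the optimal constant.

The statistical mechanics of drift began with Biehl and Schwarze [7] and Kinouchi and Caticha [8]. Vicente, Kinouchi and Caticha [1] optimized over modulated Hebbian rules, which use each example once. For small drift amplitude $D$ they found the errors $0.45D^{1/3}$ under random drift and $0.63D^{1/4}$ against a teacher fleeing from the student. Their bounds do not cover learners that store examples. Without drift, storing examples halves the asymptotic error [8–10]. With drift, the stored examples describe a teacher that no longer exists, and their value is less clear.

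Here we optimize over all learners. We obtain the optimal error for every continuous overlap kernel (Theorem 1), solve the stationary case (Theorem 2), and find the least favourable trajectory of bounded speed (Theorem 3). The optimum can be reached in polynomial time without knowing the drift (Theorem 5).

Several tools are borrowed. Message passing for signals that change over the sample was developed in [11], and leave-one-out analysis of log-concave posteriors in [12]. Our variational identity is an analogue of the relations between information and causal and noncausal estimation in Gaussian channels [13]. Least favourable Gaussian processes come from the minimax filtering theory of Pinsker and Golubev [14]. What has to be supplied is the passage to noiseless labels and arbitrary trajectories, and the solution of the resulting nonlinear extremal problem.

Section II derives the general law. Section III applies it to random and deterministic drift. Section IV constructs the learner, and Section V lists what remains open.

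## II. The kernel approach

### A. Preliminary definitions

The inputs $S^1,S^2,\dots$ are independent $\mathcal N(0,I_N)$ vectors. Inputs uniform on a sphere give an equivalent problem. The teacher is a sequence of unit vectors $B^\mu$, and the labels are $\sigma^\mu=\operatorname{sign}(B^\mu\cdot S^\mu)$. Except in Section III C, the teacher is independent of the inputs and of the learner.

A *learner* is any rule, possibly randomized, that predicts $\sigma^\mu$ from $S^\mu$ and the earlier examples. Its probability of error is $e^\mu$. Time is $t=\mu/N$.

A *kernel* is a continuous positive semidefinite function $K$ on $[0,T]^2$ with unit diagonal. A family of trajectories, one for each $N$, *has kernel $K$* if

$$\max_{\mu,\nu\le TN}\mathbb E\,\big|B^\mu\cdot B^\nu-K(\mu/N,\nu/N)\big|\to0 .$$

It is *isotropic* if its law is invariant under a common rotation of all the $B^\mu$.

Let $\phi,\Phi$ be the standard normal density and distribution function, $Z$ a standard normal variable, and $H_2$ the binary entropy in nats. For $0<m\le1$, put $U=Z\sqrt{(1-m)/m}$ and

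$$\mathsf e(m)=\frac1\pi\arcsin\sqrt m,\qquad h(m)=\mathbb E\,H_2(\Phi(U)),\qquad r(m)=\frac1m\,\mathbb E\,\frac{\phi(U)^2}{\Phi(U)\Phi(-U)} .$$

A student at an acute angle $\theta$ from the teacher, with $m=\sin^2\theta$, has error $\mathsf e(m)$. The entropy of a label given its field is $h(m)$. The only numerical constant we need is

$$\kappa=\sqrt{2/\pi}\int\phi^2/\Phi\approx0.7206,$$

familiar from the driftless Bayes law $1/(\pi\kappa t)\approx0.442/t$ [9].

**Lemma 1.**

1. We have $r=2h'$ and $r(m)=g(1-m)/\sqrt m$, where $g$ increases on $[0,1]$ from $2/\pi$ to $\kappa$. Hence $h(m)\le\kappa\sqrt m$, with asymptotic equality as $m\to0$.
2. There is $\varrho<1$ with $0<-d\log r/d\log m\le\varrho$. In particular $r$ decreases and $m\,r(m)$ increases.
3. The function $1/r$ is concave on $(0,3/7]$.

*Proof.* The function $u=\Phi(x/\sqrt m)$ solves $\partial_mu=\frac12\partial_x^2u$. Averaging $H_2(u)$ over $x\sim\mathcal N(0,1-m)$ therefore gives $h'=-\frac12\mathbb E[H_2''(u)(\partial_xu)^2]=r/2$.

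The function $\lambda(x)=\phi(x)/\Phi(-x)$ satisfies $0<\lambda'<1$ and $\lambda''>0$ [15]. Set $\Lambda(x)=\lambda(x)+\lambda(-x)=\phi(x)/(\Phi(x)\Phi(-x))$ and $q=1-m$. Combining the two Gaussian factors in $r$ gives

$$g(q)=(2\pi)^{-1/2}\,\mathbb E\Lambda(\sqrt qZ),\qquad g'(q)=\frac1{4\pi\sqrt q}\int\Lambda''(x)e^{-x^2/2q}dx>0 .$$

This proves part 1.

Put $y=g'/g$, so that $-d\log r/d\log m=\frac12+my$. For $x>0$ we have $(\log\Lambda)'=-x+\lambda(x)-\lambda(-x)<x$. Average $x\Lambda'<x^2\Lambda$ over $\mathcal N(0,q)$ and integrate by parts. This gives $2qg'<qg+2q^2g'$, that is, $my<1/2$ for $q>0$. At $q=0$, $y=2/\pi-1/2<1/2$. Continuity on $[0,1]$ gives part 2.

Since $\int\Lambda''\le2$ and $g\ge2/\pi$, we have $y\le1/(4\sqrt q)<1/3$ for $q\ge4/7$. Also $\sqrt q\,g'$ increases, so $g''\ge-g'/2q$. For $m\le3/7$ it follows that

$$m^2r\,(1/r)''=-\tfrac14+my+2m^2y^2-m^2g''/g\le-\tfrac14+\tfrac17+\tfrac2{49}+\tfrac3{56}<0 .\qquad\square$$

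### B. The macroscopic equation

Let $b$ be a centred Gaussian process with covariance $K$. For a bounded function $\gamma\ge0$ on $[0,t]$, define

$$V[\gamma](s)=\min_w\Big\{\operatorname{Var}\Big(b(s)-\int_0^twb\Big)+\int_0^t\frac{w^2}\gamma\Big\}.\tag{1}$$

This is the posterior variance of $b(s)$ when $b$ is observed on $[0,t]$ in white noise of precision $\gamma$. The macroscopic equation is

$$m(s)=V[r(m)](s),\qquad 0\le s\le t.\tag{2}$$

We also need (2) for step kernels, and with $r$ replaced by

$$r_\eta(m)=\frac1{1+\eta^2}\,r\Big(\frac{m+\eta^2}{1+\eta^2}\Big).$$

Throughout, functions $m$ take values in $(0,1]$ and are bounded away from zero.

**Lemma 2.** Equation (2) has a unique solution $m_t$. It depends continuously, in the uniform norm, on $K$ and on $\eta\ge0$. For continuous $K$, $m_t(s)$ is jointly continuous in $(t,s)$. Any *subsolution*, meaning $m\le V[r(m)]$, satisfies $m\le m_t$.

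*Proof.* By (1), $V\le1$, $V$ decreases in $\gamma$, and $V[k\gamma]\ge V[\gamma]/k$ for $k\ge1$. By Lemma 1, the map $m\mapsto V[r(m)]$ is therefore increasing and contracts $\sup|\log m-\log m'|$ by the factor $\varrho$. The same holds for $r_\eta\le r$.

If $A=\int|w|$, the expression in (1) is at least $(1-A)_+^2+A^2/\int\gamma$. Thus $V\ge1/(1+\int\gamma)$, and the map preserves the set $(1+\kappa t)^{-2}\le m\le1$. This gives existence and uniqueness. Iterating from a subsolution gives the comparison.

A minimizing $w$ has $A^2\le\int\gamma$. Changing $K$ thus changes $V$ by at most $(1+(\int\gamma)^{1/2})^2\|K-K'\|_\infty$. Continuity in $K$ and $\eta$ follows from the contraction. Continuity in $s$ follows from (1), and continuity in $t$ from rescaling $[0,t]$ to $[0,1]$. $\square$

Define

$$M_K(t)=m_t(t)\in(0,1).$$

Restricting $m_t$ to $[t-A,t]$ gives a subsolution on that window. Hence

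$$M_K(t)\le M_{K'}(A),\qquad K'(s,u)=K(t-A+s,\,t-A+u).\tag{3}$$

### C. Emergence of the macroscopic equation

We first derive (2) for an auxiliary model. Fix $\eta>0$ and a positive definite $L\times L$ matrix $\mathsf K$ with unit diagonal. Let $W$ be an $N\times L$ matrix with independent $\mathcal N(0,\mathsf K/N)$ rows. Call its law $P_0$ and its columns $W_\ell$.

Cut $n$ examples, with $n/N\to t$, into $L$ consecutive blocks of nearly equal size, and let $\ell(\nu)$ be the block of example $\nu$. The labels are

$$\tilde\sigma^\nu=\operatorname{sign}(S^\nu\cdot W_{\ell(\nu)}+\eta\xi^\nu),$$

with independent standard normal $\xi^\nu$. For any label sequence $y$, define

$$P_y(dW)=\frac{P_0(dW)}{Q(y|S)}\prod_{\nu\le n}\Phi\big(y^\nu S^\nu\cdot W_{\ell(\nu)}/\eta\big).\tag{4}$$

The normalization $Q(\cdot|S)$ is a probability distribution on label sequences, and $P_{\tilde\sigma}$ is the posterior.

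The likelihood is log-concave, which gives two standard inequalities. The Brascamp–Lieb inequality [16] states that

$$\operatorname{Var}F\le N^{-1}\mathbb E\operatorname{tr}(\nabla F\,\mathsf K\,\nabla F^\top)\quad\text{under }P_y .$$

Next, $\mathsf K^{-1}\succeq e_\ell e_\ell^\top$ for each coordinate vector $e_\ell$, and marginals of log-concave functions are log-concave [16]. So the density of $W_\ell$ is $e^{-N|W_\ell|^2/2}$ times a log-concave function. Talagrand's inequality [17] then gives, for every law $P$,

$$\mathcal W_\ell(P,P_y)^2\le\frac2N\,\mathrm{KL}(P\|P_y).\tag{5}$$

Here $\mathcal W_\ell$ is the quadratic Wasserstein distance between the laws of $W_\ell$. The constant does not depend on $L$ or $\eta$.

Write $\langle\cdot\rangle$ for the posterior average, and put $\hat W=\langle W\rangle$, $X=W-\hat W$ and $C=\langle X^\top X\rangle$.

**Lemma 3.** Let $(m_\ell)$ solve (2) with $r_\eta$ and the step kernel $\mathsf K$. Then $|\hat W_L|^2$ and $\hat W_L\cdot W_L$ tend to $1-m_L$ in probability. Every prediction of $\operatorname{sign}(S\cdot W_L)$ on a fresh input has error at least $\mathsf e(m_L)-\eta-o(1)$.

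*Proof.* Given the data, the true $W$ is a draw from the posterior. Let $X'$ be a second, conditionally independent copy of $X$. Brascamp–Lieb gives $0\preceq C\preceq\mathsf K$ and, in probability,

$$X^\top X-C\to0,\qquad X^\top X'\to0,\qquad\hat W^\top X\to0.\tag{6}$$

Since $W^\top W\to\mathsf K$, both $\hat W^\top\hat W$ and $\hat W^\top W$ equal $\mathsf K-C+o(1)$.

For a fresh $S$ and bounded Lipschitz $\varphi$, we have

$$\langle\varphi(S\cdot W_\ell)\rangle-\mathbb E_Z\,\varphi(S\cdot\hat W_\ell+\sqrt{C_{\ell\ell}}Z)\to0\quad\text{in }L^2.\tag{7}$$

To see this, expand the square using $X$ and $X'$. Given the vectors, $(S\cdot\hat W_\ell,S\cdot X_\ell,S\cdot X'_\ell)$ is Gaussian, and by (6) its covariance is asymptotically diagonal.

The posterior mean of the gradient of the log density vanishes. Multiplying this identity by the true $W$ gives

$$\mathsf K^{-1}\hat W^\top W=\frac1N\sum_\nu u_\nu\,e_{\ell(\nu)}(S^\nu)^\top W,\tag{8}$$

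where $u_\nu$ is the posterior mean of $\partial_z\log\Phi(\tilde\sigma^\nu z/\eta)$ at $z=S^\nu\cdot W_{\ell(\nu)}$. By Jensen's inequality each $u_\nu$ has moments bounded in $N$, so the terms below are uniformly integrable.

Multiply (8) by a bounded Lipschitz function $F(C)$ and take expectations. To evaluate term $\nu$, with $\ell=\ell(\nu)$, delete that example. Its label carries at most $\log2$ nats, so by (5) the mean square change of $\hat W$ is $O(1/N)$. Thus $C$ changes by $o(1)$.

Use the reduced data to define $\hat W$, $X$ and $C$ in this term. By (7), $u_\nu=u+o(1)$ in probability, where

$$u=\partial_x\log\Phi\big(\tilde\sigma^\nu x/\sqrt{C_{\ell\ell}+\eta^2}\big),\qquad x=S^\nu\cdot\hat W_\ell .$$

By (6), $\hat W^\top S^\nu$ and $X^\top S^\nu$ are asymptotically independent Gaussians with covariances $\mathsf K-C$ and $C$. In this Gaussian model, put $\zeta=S^\nu\cdot X_\ell+\eta\xi^\nu$. The label is $\operatorname{sign}(x+\zeta)$, and $u=\mathbb E[\zeta\mid x,\tilde\sigma^\nu]/(C_{\ell\ell}+\eta^2)$. Therefore

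$$\mathbb E[u\,S^\nu\cdot\hat W_k]=0,\qquad\mathbb E[u\,S^\nu\cdot X_k]=C_{\ell k}\,\mathbb Eu^2=C_{\ell k}\,r_\eta(C_{\ell\ell}).$$

The examples within a block are exchangeable, so these estimates are uniform in $\nu$. With $R(C)=(t/L)\operatorname{diag}(r_\eta(C_{\ell\ell}))$, equation (8) becomes

$$\mathbb E\big\{F(C)\,[I-\mathsf K^{-1}C-R(C)C]\big\}\to0 .$$

As $F$ is arbitrary, every limit law of $C$ is supported on solutions of $C=(\mathsf K^{-1}+R(C))^{-1}$. The diagonal of this equation is (2) for the step kernel. Lemma 2 now gives $C_{\ell\ell}\to m_\ell$.

Finally, by (7), the Bayes error for a fresh noisy label tends to $\mathsf e\big((m_L+\eta^2)/(1+\eta^2)\big)\ge\mathsf e(m_L)$. The noise changes that label with probability at most $\eta+o(1)$. $\square$

### D. The optimal error

A real teacher need not be Gaussian or constant on blocks, and its labels are noiseless. Inequality (5) removes all three differences.

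**Theorem 1.** Let the trajectories have kernel $K$, and let $\mu/N\to t\in(0,T]$.

(a) If they are isotropic, every sequence of learners has $\liminf e^\mu\ge\mathsf e(M_K(t))$.

(b) For every $\epsilon>0$ there are $L$ and rational $\mathsf K,\eta$ with the following property. Let $J$ be the mean of $W_L$ under $P_\sigma$, computed from the first $n<\mu$ true examples, where $n/N\to t$. The perceptron $J$ has $\limsup e^\mu\le\mathsf e(M_K(t))+\epsilon$, whether or not the trajectories are isotropic.

*Proof.* The vector $J$ rotates with the inputs, so in (b) we may rotate the teacher at random. In both parts we may then write the trajectory as $B^\nu=OB_0^\nu$, with $O$ Haar distributed and independent of $B_0$. In (a), take $n=\mu-1$.

Pick one $B_0^\nu$ from each block. These vectors form a matrix with polar decomposition $U\Gamma^{1/2}$, where $U^\top U=I$. Let $\Gamma'$ be independent, with the law of $W^\top W$ under $P_0$, and set $W=OU\Gamma'^{1/2}$. This matrix has law $P_0$ and is independent of the inputs.

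Fix a small $\eta$. Choose $L$ large and $\mathsf K$ close to the sampled kernel. By continuity of $K$ and of the matrix square root, we can ensure that the step kernel is within $\eta$ of $K$ and that, for large $N$,

$$\mathbb E|B^\nu-W_{\ell(\nu)}|^2\le\eta^4\qquad(\nu\le\mu).\tag{9}$$

Here $\ell(\nu)=L$ for $\nu>n$. Generate $\tilde\sigma$ from $W$ using the same inputs.

A unit vector and any other vector give different labels with probability at most their distance. Apply this to $(B^\nu,0)$ and $(W_{\ell(\nu)},\eta)$. It gives $\Pr(\sigma^\nu\ne\tilde\sigma^\nu)\le2\eta$, so both $H(\sigma|\tilde\sigma)$ and $H(\tilde\sigma|\sigma)$ are at most $nH_2(2\eta)$.

For $x,z\ge0$ we have $-\log\Phi(x-z)\le-\log\Phi(x)+z+z^2$. Taking $x=|S^\nu\cdot B^\nu|/\eta$ and $z=|S^\nu\cdot(B^\nu-W_{\ell(\nu)})|/\eta$, we obtain from (9)

$$\mathbb E\big[-\log\Phi(\sigma^\nu S^\nu\cdot W_{\ell(\nu)}/\eta)\big]=O(\eta).$$

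Let $P_*$ be the conditional law of $W$ given the first $n$ inputs and both label sequences. Then

$$\mathbb E\,\mathrm{KL}(P_*\|P_{\tilde\sigma})=I(W;\sigma\mid S,\tilde\sigma)\le H(\sigma|\tilde\sigma).$$

From (4) and Gibbs' inequality $\mathbb E\log Q(\sigma|S)\le-H(\sigma|S)$, we also get

$$\mathbb E\,\mathrm{KL}(P_*\|P_\sigma)=I(W;\sigma,\tilde\sigma\mid S)+\mathbb E\log Q(\sigma|S)+O(n\eta)\le H(\tilde\sigma|\sigma)+O(n\eta).$$

By (5), with a constant depending only on $t$,

$$\mathbb E\,\mathcal W_L(P_*,P_{\tilde\sigma})^2+\mathbb E\,\mathcal W_L(P_*,P_\sigma)^2=O(\eta\log(1/\eta)).\tag{10}$$

For (a), given $(S,\sigma,\tilde\sigma)$, couple $W_L$ optimally to a draw $W'_L$ from $P_{\tilde\sigma}$. Given $(S,\tilde\sigma)$, this draw is independent of $\sigma$. By Lemma 3, the learner mispredicts $\operatorname{sign}(S^\mu\cdot W'_L)$ with probability at least $\mathsf e(m_L)-\eta-o(1)$. That label differs from $\sigma^\mu$ with probability at most $\mathbb E|B^\mu-W'_L|$, which is small by (9) and (10). Let $\eta\to0$. Lemma 2 gives $m_L\to M_K(t)$.

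For (b), (10) gives $\mathbb E|J-\hat W_L|^2=O(\eta\log(1/\eta))$. By Lemma 3, $|\hat W_L|$ stays away from zero and its angle with $W_L$ tends to $\arcsin\sqrt{m_L}$. Use (9) and take $\eta$ small. $\square$

For $K\equiv1$, equation (2) reads $m=1/(1+t\,r(m))$. This is the known driftless Bayes curve [9,10].

### E. A variational principle

Equation (2) involves the whole past, while only its endpoint value determines the error. A variational identity gives that value directly. Define

$$\mathcal L_t(\gamma)=\tfrac12\log\det(I+\sqrt\gamma K\sqrt\gamma),\qquad c(m)=h(m)-\tfrac12m\,r(m),$$

$$\mathcal G_t(m)=\mathcal L_t(r(m))+\int_0^tc(m(s))\,ds ,$$

where the determinant is taken on $L^2[0,t]$. Differentiating the determinant gives $\delta\mathcal L_t=\frac12\int V[\gamma]\,\delta\gamma$.

**Lemma 4.** The functional $\mathcal G_t$ is convex in $\log r(m)$, and

$$\int_0^th(M_K(s))\,ds=\min_m\mathcal G_t(m)=\mathcal G_t(m_t).\tag{11}$$

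*Proof.* Put $\gamma=r(m)$. The Fredholm series of the determinant is a nonnegative combination of products $\prod_i\gamma(s_i)$. By Hölder's inequality, $\mathcal L_t$ is convex in $\log\gamma$. Also $dc/d\log\gamma=-m\,r(m)/2$, which increases with $\gamma$ by Lemma 1. The first variation is

$$\delta\mathcal G_t=\tfrac12\int(V[\gamma]-m)\,\gamma\,\delta\log\gamma,\tag{12}$$

so $m_t$ is a minimizer.

Let $F(t)=\mathcal G_t(m_t)$ and $t'>t$. Switching $\gamma$ on gradually over $(t,t']$ gives

$$\mathcal L_{t'}(\gamma)-\mathcal L_t(\gamma)=\tfrac12V[\gamma|_{[0,t]}](t)\int_t^{t'}\gamma+o(t'-t).$$

As a trial function for $F(t')$, use $m_t$ extended by the constant $M_K(t)$. As a trial function for $F(t)$, use the restriction of $m_{t'}$. By the continuity in Lemma 2, the two bounds give $F(t')-F(t)=(t'-t)h(M_K(t))+o(t'-t)$, locally uniformly in $t>0$. Finally, $F(0+)=0$. $\square$

For stationary kernels, (3) shows that $M_K(t)$ decreases with $t$. Write $\int_\omega$ for $\int_{\mathbb R}d\omega/2\pi$.

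**Theorem 2.** Let $K(s,u)=\int_\omega e^{i\omega(s-u)}f(\omega)$ with $f$ bounded, and put $\mathcal L_f(\gamma)=\frac12\int_\omega\log(1+\gamma f)$. Then $M_K(t)$ decreases to the number $M_f$ given by

$$h(M_f)=\min_{0<x\le1}\big\{\mathcal L_f(r(x))+c(x)\big\}.\tag{13}$$

The minimum is attained only at the unique solution of

$$m=\int_\omega\frac f{1+r(m)f}.\tag{14}$$

*Proof.* Multiply (14) by $r(m)$. The left side then increases from zero and the right side decreases. At $m=1$ the left side is larger. So there is exactly one solution. The derivative of the expression in (13) changes sign there, from negative to positive.

Put $\gamma=r(m)$. On the whole line, Fourier transformation of (1) gives $V[\gamma]=\int_\omega f/(1+\gamma f)=m$. On $[0,t]$, the variance $V[\gamma](s)$ is at least $m$. It tends to $m$ as $\min(s,t-s)\to\infty$, because compactly supported weights are dense and $f$ is bounded. The same argument applies to every constant precision, so integrating in $\gamma$ gives $\mathcal L_t(\gamma)/t\to\mathcal L_f(\gamma)$.

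The constant $m$ is a subsolution, so $m\le m_t\le1$. Convexity and (12) yield

$$0\le\mathcal G_t(m)-\mathcal G_t(m_t)\le\frac\gamma2\log\frac{r(m)}{r(1)}\int_0^t(V[\gamma]-m)=o(t).$$

Divide (11) by $t$ and let $t\to\infty$. $\square$

## III. Learning drifting concepts

### A. Random drift

The random walk of [1,7] is isotropic when started uniformly. Its kernel is $e^{-D|s-u|}$, with spectrum $f=2D/(D^2+\omega^2)$. Here

$$\mathcal L_f(\gamma)=\tfrac12\big(\sqrt{D^2+2D\gamma}-D\big).$$

By Theorems 1 and 2, the optimal stationary error over all learners is $\mathsf e(M)$, where

$$h(M)=h(m)+\frac{D(1-m)^2}{4m},\qquad2m^2r(m)=D(1-m^2).\tag{15}$$

Inserting the optimal modulation function of [1] into its learning equation gives the stationary error $\mathsf e(x)$, where $x^2r(x)=2D(1-x)$. At this $x$ we have $\mathcal L_f(r(x))=x\,r(x)/2$, so the expression in (13) equals $h(x)$. Since $x$ does not solve the second equation in (15), it is not the minimizer. Therefore **$M<x$ for every $D>0$.**

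As $D\to0$, (15) gives $m^{3/2}\sim D/2\kappa$ and $\sqrt M\sim\frac32\sqrt m$. Hence

$$\mathsf e(M)\sim\frac3{2\pi}\Big(\frac D{2\kappa}\Big)^{1/3},\qquad\mathsf e(x)\sim\frac1\pi\Big(\frac{2D}\kappa\Big)^{1/3}.$$

The ratio tends to $3/2^{5/3}\approx0.945$. For slow random drift, unlimited memory therefore lowers the error by about $5.5\%$, and no algorithm gains more.

### B. Deterministic drift

Now allow every trajectory, fixed in advance, with

$$B^{\mu+1}\cdot B^\mu\ge1-D/N^2 .$$

Equivalently, $|B^{\mu+1}-B^\mu|\le v/N$ with $v=\sqrt{2D}$. This is the step size of the deterministic drift in [1]. It is also the model of [2,5], with $\Delta\sim v/(\pi N)$. Define

$$\mathcal E_{N,T}=\inf_{\text{learners}}\ \sup_{\text{trajectories}}\ \frac1{\lfloor TN\rfloor}\sum_{\mu\le TN}e^\mu .$$

Let $\mathcal K_v$ be the convex set of kernels with $2-2K(s,u)\le v^2(s-u)^2$.

The answer has a parametric form. For $0<\vartheta<\pi/2$, put

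$$m=\frac{2\sin^3\vartheta\cos\vartheta}{3(\vartheta-\sin\vartheta\cos\vartheta)},\qquad\omega_0=\frac{3\pi\,m\,r(m)}{2\sin^2\vartheta},\qquad v^2=\omega_0^2\,\frac{m-\cos^2\vartheta}{\sin^2\vartheta},\tag{16}$$

$$h(M^*)=h(m)+\frac{\omega_0}\pi\Big(1-\vartheta\cot\vartheta-\frac{\sin^2\vartheta}3\Big).\tag{17}$$

We show below that every $v>0$ occurs and determines $M^*$.

**Theorem 3.** For all $D,T>0$,

$$\mathcal E_T:=\lim_{N\to\infty}\mathcal E_{N,T}=\sup_{K\in\mathcal K_v}\frac1T\int_0^T\mathsf e(M_K(t))\,dt\ \ge\ \mathsf e(M^*),\tag{18}$$

and the polynomial-time learner of Section IV attains $\mathcal E_T$. If $D\le1/50$, then

$$\lim_{T\to\infty}\mathcal E_T=\mathsf e(M^*).$$

As $D\to0$,

$$\mathsf e(M^*)\sim\frac1\pi\sqrt{\frac{8v}{3\pi\kappa}}\sim\frac1\pi\sqrt{\frac{8N\Delta}{3\kappa}} .\tag{19}$$

*Proof.* **Step 1: reduction to kernels.** The overlaps of admissible trajectories are uniformly Lipschitz in rescaled time. By Arzelà–Ascoli, every sequence of such trajectories has a subsequence with a kernel in $\mathcal K_v$. Apply this to nearly worst trajectories for the learner of Theorem 5, whose proof uses only Theorem 1. Bounded convergence shows that $\limsup\mathcal E_{N,T}$ is at most the supremum in (18).

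Conversely, for $K\in\mathcal K_v$, the process $b$ is a $v$-Lipschitz curve on the unit sphere of a separable Hilbert space. Let $\Pi_N$ project onto the first $N$ coordinates, and put $p_N=\min_s|\Pi_Nb(s)|$. Then $p_N\to1$. The vectors

$$B^\mu=\frac{\Pi_Nb(p_N\mu/N)}{|\Pi_Nb(p_N\mu/N)|}$$

are admissible, since normalization is $1/p_N$-Lipschitz on $\{|x|\ge p_N\}$. They have kernel $K$. Rotate them at random, and apply Theorem 1(a) and Fatou's lemma.

**Step 2: the least favourable spectrum.** Since $\vartheta-\sin\vartheta\cos\vartheta=2\int_0^\vartheta\sin^2>\frac23\sin^3\vartheta$, we have $0<m<1$. Put $\gamma=r(m)$, $a=\omega_0\cot\vartheta$, $\Omega^2=\omega_0^2+a^2$, and

$$f(\omega)=\frac1\gamma\,\frac{(\omega_0^2-\omega^2)_+}{\omega^2+a^2}.\tag{20}$$

Elementary integration with (16) gives

$$\int_\omega f=1,\qquad\int_\omega\omega^2f=v^2,\qquad\int_\omega\frac f{1+\gamma f}=m,\qquad\mathcal L_f(\gamma)=\frac{\omega_0}\pi(1-\vartheta\cot\vartheta).$$

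The first two identities show that the stationary kernel with spectrum $f$ lies in $\mathcal K_v$. The last two, with Theorem 2, give $M_f=M^*$. This proves the inequality in (18).

The speed $v$ is a positive continuous function of $\vartheta$. As $\vartheta\to0$, $\max f\to0$, which forces $v\to\infty$. As $\vartheta\to\pi/2$,

$$m\to0,\qquad\cos^2\vartheta=o(m),\qquad\omega_0\sim\tfrac32\pi\kappa\sqrt m,\qquad v\sim\tfrac32\pi\kappa m .$$

So every speed occurs, and $v\to0$ forces $\vartheta\to\pi/2$. In that limit (17) gives $h(M^*)\sim2\kappa\sqrt m$. Hence $M^*\sim4m$, which is (19).

**Step 3: an entropy bound for all kernels.** Let $K\in\mathcal K_v$, and let $k_j$ be its diagonal entries in the cosine basis of $L^2[0,T]$, with frequencies $\omega_j=\pi j/T$. Parseval's identity for $b$ and its derivative gives

$$\sum_jk_j=T,\qquad\sum_j\omega_j^2k_j\le v^2T .$$

Hadamard's inequality gives $\mathcal L_T(\gamma)\le\frac12\sum_j\log(1+\gamma k_j)$. For every $k\ge0$,

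$$\log(1+\gamma k)\le\log(1+\gamma f(\omega))+\gamma\,\frac{\omega^2+a^2}{\Omega^2}\,(k-f(\omega)).$$

For $|\omega|\le\omega_0$ this is a tangent inequality. Otherwise it follows from $\log(1+\gamma k)\le\gamma k$.

Sum over $j$. The terms containing $f$ are Riemann sums, and the linear terms total at most $o(T)$. Thus $\mathcal L_T(\gamma)\le T\mathcal L_f(\gamma)+o(T)$. Using the constant trial function $m$ in (11), we obtain, uniformly on $\mathcal K_v$,

$$\frac1T\int_0^Th(M_K(t))\,dt\le h(M^*)+o(1).\tag{21}$$

In particular, any two solutions of (16) with the same $v$ give the same $M^*$.

**Step 4: from entropy to error.** Let $v\le1/5$, and consider (2) on a window of length $A\ge8$. In (1), take $w=1/4$ on an interval of length 4 with endpoint $s$. Since $1/r(m)\le\frac\pi2\sqrt m$, the number $\bar m=\sup_sm_A(s)$ satisfies

$$\bar m\le4v^2+\frac\pi8\sqrt{\bar m}.$$

Hence $\bar m<3/7$.

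By (1), $V$ is jointly concave in $(K,1/\gamma)$ and increasing in $1/\gamma$. By Lemma 1, $1/r$ is concave on the range just obtained. An average of solutions of (2) is therefore a subsolution for the averaged kernel. So $K\mapsto M_K(A)$ is concave on $\mathcal K_v$. The function $\mathsf e$ is increasing and concave on $[0,1/2]$.

Choose $K_T$ within $1/T$ of the supremum in (18), and define

$$\bar K_{T,A}(s,u)=\frac1{T-A}\int_0^{T-A}K_T(x+s,x+u)\,dx .$$

Inequality (3) and Jensen's inequality give

$$\mathcal E_T\le\frac{A+1}T+\mathsf e\big(M_{\bar K_{T,A}}(A)\big).$$

Take a sequence of horizons realizing $\limsup\mathcal E_T$. Shifting the averaging interval by a bounded amount changes the average by $O(1/T)$. By equicontinuity, a subsequence of the $\bar K_{T,A}$ therefore converges, for every integer $A$, to the restriction of one stationary kernel $\bar K\in\mathcal K_v$. Lemma 2 gives

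$$\limsup_T\mathcal E_T\le\mathsf e(M_{\bar K}(A))\qquad\text{for every integer }A\ge8 .$$

As $A\to\infty$, $M_{\bar K}(A)$ decreases to a limit. By (21), that limit is at most $M^*$. $\square$

The hardest teacher thus moves at full speed with the band-limited spectrum (20). For slow drift, the band limit $\omega_0$ is proportional to $\sqrt v$.

### C. A teacher that watches the student

The fleeing teacher of [1,7] reacts to the student, so Theorem 3 does not apply to it. Suppose that the learner announces a unit vector $J^\mu$ before each example, and that the teacher may use it. The following argument balances expansion against information, as in data-rate theorems of control theory [18].

**Theorem 4.** There is a reacting teacher with steps of length at most $v/N$ such that, for every $T$ and every sequence of such learners,

$$\liminf_{N\to\infty}\frac1{\lfloor TN\rfloor}\sum_{\mu\le TN}e^\mu\ge\frac1\pi\sqrt{\frac v{\kappa+v}} .$$

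*Proof.* Condition on the learner's private randomness. Let $B^1$ be uniform, and let $\theta_\mu$ be the angle between $B^\mu$ and $J^\mu$. After example $\mu$, move the teacher along the great circle through $J^\mu$, changing $\theta$ to $\theta'=\theta+(v/N)\cos\theta$.

For $N>v$ this map is injective away from the poles. Its Jacobian is

$$\Big(1-\frac vN\sin\theta\Big)\Big(\frac{\sin\theta'}{\sin\theta}\Big)^{N-2}.$$

For any fixed $A$, the logarithm is at least $v\min(\cos^2\theta/\sin\theta,A)-o(1)$, uniformly in $\theta$.

Introduce an observer who sees the examples. Before each one, the observer also sees $N^{-1/8}B^\mu$ plus independent $\mathcal N(0,I_N)$ noise. Each such observation carries at most $N^{-1/4}/2$ nats. The vector $J^\mu$ is independent of this noise. Projecting the average of the last $\lfloor\sqrt N\rfloor$ observations on $J^\mu$ therefore determines $\theta_\mu$ up to $o(1)$ in probability.

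Given $\theta_\mu$ and $x=S^\mu\cdot J^\mu$, the label is positive with probability $\Phi(x\cot\theta_\mu)$. For $\mu>\sqrt N$, the information that the example gives the observer is thus at most

$$\mathbb E\,h(\sin^2\theta_\mu)+o(1)\le\kappa\,\mathbb E\theta_\mu+o(1).$$

The earlier examples contribute only $O(\sqrt N)$ in total.

Consider the conditional entropy of the current teacher, given the observer's data, relative to the uniform probability measure. It starts at zero and is never positive. Each observation lowers it by the information received, and each move adds the expected log Jacobian. Hence the total log Jacobian is at most the total information.

Put $\theta_0=\sqrt{v/(\kappa+v)}$ and $A=2/\theta_0$. From $\cos^2\theta/\sin\theta\ge1/\theta-\theta$ we get

$$\min(\cos^2\theta/\sin\theta,A)\ge2/\theta_0-\theta/\theta_0^2-\theta .$$

The time average $\bar\theta$ of $\mathbb E\theta_\mu$ therefore satisfies

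$$v\,(2/\theta_0-\bar\theta/\theta_0^2-\bar\theta)\le\kappa\bar\theta+o(1),$$

which is $\bar\theta\ge\theta_0-o(1)$. Finally, $e^\mu=\mathbb E\theta_\mu/\pi$. $\square$

### D. Asymptotic behavior

The table collects the small-drift laws.

| Drift | Optimal Hebbian rule [1] | Best over all learners |
|---|---|---|
| Random | $0.447\,D^{1/3}$ | $0.423\,D^{1/3}$ |
| Bounded speed, fixed in advance | not treated | $0.411\,D^{1/4}=0.612\sqrt{N\Delta}$ |
| Bounded speed, teacher sees the student | $0.631\,D^{1/4}$ | at least $0.446\,D^{1/4}$ |

The exponents found in [1] persist when all learners are allowed. Since $8/3\pi<1$, Theorems 3 and 4 also show that, for slow drift, a reacting teacher is strictly harder than every trajectory fixed in advance. The Hebbian value in the last row, $\pi^{-1}(8D/\kappa^2)^{1/4}$, is $\sqrt2$ times our lower bound.

## IV. Practical considerations

The student of Theorem 1(b) depends on the kernel, which is normally unavailable. Ordinary hold-out selection removes this dependence at no asymptotic cost. We count operations in real arithmetic.

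**Theorem 5.** There is one randomized learner, which outputs a perceptron in time polynomial in $N$ and $\mu$, such that

$$\limsup_{N\to\infty}e^\mu\le\mathsf e(M_K(t))\qquad(\mu/N\to t>0)$$

for every kernel $K$ and every family of trajectories with that kernel.

*Proof.* Enumerate all triples $(L,\mathsf K,\eta)$ with rational entries. At step $\mu$, set aside the last $\lfloor\sqrt N\rfloor$ examples. For each of the first $N$ triples, approximate the vector $J$ of Theorem 1(b) from the remaining examples. Output the candidate with the fewest mistakes on the examples set aside.

Fix a triple. Since $0<-(\log\Phi)''<1$, the Hessian of the negative log density (4) lies between $N/L$ and $N\|\mathsf K^{-1}\|+\|S\|^2/\eta^2$. Here $\|S\|$ is the operator norm of the input matrix, so the upper bound is $O(N)$ with probability tending to one.

For a smooth strongly log-concave density, Langevin sampling takes time polynomial in the dimension, the condition number and the inverse total variation accuracy [19]. We can therefore draw $N$ independent samples, each to accuracy $N^{-2}$, in $O(N^d)$ operations for an absolute constant $d$. The total variance of $W_L$ is at most 1, so their mean is $J+o(1)$ in probability.

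Allow each candidate $(N+\mu)^{d+1}$ operations, and return an arbitrary vector if this budget is exceeded. Every fixed triple is then computed accurately for large $N$.

Condition on the trajectory and on the candidates. Hoeffding's inequality and a union bound control all $N$ hold-out error rates to within $o(1)$, because $\log N/\sqrt N\to0$. During the hold-out period the teacher moves by $o(1)$ in mean. The selected candidate is thus asymptotically as good as any fixed triple. Apply Theorem 1(b) for every $\epsilon>0$. $\square$

This learner stores its examples and is far more expensive than a Hebbian rule. It shows that polynomial computation and ignorance of the drift cost nothing in the limiting error.

## V. Conclusions

- **One law for continuous drift.** The optimal error is $\mathsf e(M_K(t))$. Apart from its orientation in space, only the overlap kernel of the teacher matters, and one polynomial-time learner attains the optimum for all kernels.
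- **The value of memory.** Under random drift, the optimal Hebbian rule is strictly suboptimal at every amplitude. Equation (15) gives the exact optimum.
- **A sharp worst case.** For trajectories fixed in advance, the square-root law of [2,3,5] now has an exact constant for Gaussian inputs, attained efficiently and without a logarithmic factor.
- **What is not settled.** All results take $N\to\infty$ first and assume noiseless labels. For $D>1/50$, formula (18) is exact, but its closed form is proved only as a lower bound. For a reacting teacher, the factor $\sqrt2$ between Theorem 4 and the value in [1] remains open.
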